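\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\El}{E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Fuchs' problem for endomorphisms]{Fuchs' problem for endomorphisms:\\ all abelian groups, and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A group is fully realizable if it is the unit group of a ring to which all of its endomorphisms extend. We classify the fully realizable abelian groups, completing work of Chebolu and Lockridge. We also prove that every finite fully realizable group has a normal Sylow $2$-subgroup of index $1$ or $3$. In contrast to these restrictions, there are $2^{\Theta(n^3)}$ fully realizable groups of order $2^n$, and every group embeds in a simple fully realizable group.
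\end{abstract}

\maketitle
\thispagestyle{empty}
\tableofcontents

\section{Introduction}

Fuchs asked in 1960 for a description of the abelian groups that are unit groups of rings (\cite[Problem 72]{F60}). A group $G$, abelian or not, is {\bf realizable} if $G\cong R^\times$ for some ring $R$ with identity. The realizable groups are known among the finite cyclic groups (\cite{PS70}), the groups of odd order (\cite{D71}), and the indecomposable abelian groups (\cite{CL15}). There are partial results for finite $2$-groups (\cite{SW20}) and for finitely generated abelian groups (\cite{DS24}).

Chebolu and Lockridge (\cite{CL23}) introduced a version of the problem that takes maps into account. An endomorphism of $R^\times$ is {\bf realizable} if it is the restriction of a ring endomorphism of $R$. If all endomorphisms of $G=R^\times$ are realizable, then $R$ {\bf fully realizes} $G$, and $G$ is {\bf fully realizable}. The main theorem of \cite{CL23} lists the fully realizable groups among the torsion-free, the torsion, and the finitely generated abelian groups. It also shows that $\C_1$ and $\C_3$ are the only ones of odd order, where $\C_n$ is the cyclic group of order $n$. The sequel \cite{CL24} treats several families of finite nonabelian groups, including the simple, symmetric and general linear groups and the groups with a normal abelian Sylow $2$-subgroup. It also constructs three infinite families of finite solvable examples.

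In this paper we settle the problem for all abelian groups, extend the odd order result to all finite groups, and show how large the class of nonabelian examples is. We write groups multiplicatively, so an abelian group is $p$-divisible if each element is a $p$th power. A section of a group is a quotient of a subgroup.

\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item\label{m-ab} An abelian group is fully realizable if and only if it is isomorphic to $V\times W\times H$, where $V$ is torsion-free, $W$ is an elementary abelian $2$-group, $H$ is a subgroup of $\C_{12}$, and
\[
V \text{ is $2$-divisible if } 4\mid |H|,\qquad V \text{ is $3$-divisible if } 3\mid |H|.
\]
\item\label{m-fin} A finite fully realizable group has a normal Sylow $2$-subgroup of index $1$ or $3$. The orders of such groups are exactly the numbers $2^n$ and $3\cdot 2^n$ with $n\geq 0$.
\item\label{m-two} Every finite $2$-group is a section of a finite fully realizable $2$-group. Up to isomorphism, there are at least $2^{\frac{9}{125}n^3-O(n^2)}$ fully realizable groups of order $2^n$.
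\item\label{m-inf} Every group embeds in a simple fully realizable group.
\end{enumerate}
\end{theorem}

Item (\ref{m-ab}) contains the three abelian classifications of \cite{CL23}. That paper already proves that the groups listed in (\ref{m-ab}) are fully realizable, and it gives the obstruction attached to $\C_4$. It gives the obstruction attached to $\C_3$ when the complementary factor is a direct sum of indecomposable groups. We remove that hypothesis and prove that a fully realizable abelian group always splits over its torsion subgroup.

Item (\ref{m-fin}) shows that finite fully realizable groups are solvable. It also shows that normality of the Sylow $2$-subgroup, assumed in the classification of \cite{CL24} mentioned above, is automatic.

It is suggested in \cite{CL23} that fully realizable groups should be rare. Items (\ref{m-two}) and (\ref{m-inf}) show that this fails outside the abelian case. By the theorems of Higman and Sims (\cite{H60,S65}), the number of all groups of order $2^n$ is $f(n)=2^{(2/27+o(1))n^3}$. Thus at least $f(n)^{0.97}$ of them are fully realizable when $n$ is large. We do not classify these groups, and we do not close the gap between the constants $9/125$ and $2/27$. For finitely presented groups, full realizability is undecidable (Example \ref{free}).

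We begin in \S 2 with examples of the obstructions that we use, and we record two general facts in \S 3. The four items of Theorem \ref{main} are proved in \S\S 4--7, in order.

\section{Basic Examples}

A fully realizable group is fully realized by a ring of characteristic $2$ (see Proposition \ref{basics}). By a {\bf relation} in such a ring we mean an equation $g_1+\cdots+g_k=0$ among units. It is {\bf even} if $k$ is even. A realizable endomorphism must preserve every relation.

\begin{example}[Divisibility matters]
Let $V$ be a torsion-free abelian group and write $\C_3=\langle y\rangle$. The ring $\F_2[V]\times\F_2[\C_3]$ has unit group $V\times \C_3$. If $V\cong\Z[1/3]$, then every endomorphism of $V\times\C_3$ preserves both factors, and so it is realizable. If $V\cong \Z[1/2]$, then some endomorphism fixes $y$ and sends an element $v\in V$ to $y$. It does not preserve the relation $(1+v)(y+y^2)=0$. We will see in Proposition \ref{obstruction} that no other choice of ring helps.
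\end{example}

\begin{example}[Matrix rings have a bad even relation]\label{matrix}
Let $K$ be a field of characteristic $2$ and let $n\geq 2$. Then some even relation in $\Mat_n(K)$ is not preserved by some endomorphism of $\GL_n(K)$.

To see this, put $h=1+e_{12}$. If $n\geq 3$, put $g=1+e_{23}$. If $n=2$ and $K\neq\F_2$, put $g=\operatorname{diag}(1,a)$ with $a\neq 0,1$. In both cases
\[
1+g+h+gh=(1+g)(1+h)=0.
\]
The inverse transpose, which is also the obstruction used for simple groups in \cite{CL24}, turns the left side into $e_{31}$ or $(1+a^{-1})e_{21}$. Neither is zero. In the remaining case $\GL_2(\F_2)$, an element $y$ of order $3$ satisfies $(1+y+y^2)(1+h)=0$. The retraction onto $\langle h\rangle$ turns this sum of six units into $1+h\neq 0$.
\end{example}

\begin{example}[Full realizability is undecidable]\label{free}
Write $\C_2=\langle s\rangle$. We claim that the free product $\C_2*\Gamma$ is fully realizable if and only if $\Gamma$ is trivial. The ring $\F_2[\C_2]$ gives one direction.

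Suppose that $R$ has characteristic $2$, that $R^\times=\C_2*\Gamma$, and that $1\neq\gamma\in\Gamma$. Put $s'=\gamma s\gamma^{-1}$, $x=1+s$ and $y=1+s'$, so that $x^2=y^2=0$. For $r\in R$, the element $1+xrx$ is a unit commuting with $s$. The centralizer of $s$ in the free product is $\langle s\rangle$, so $xRx\subseteq\{0,x\}$. Likewise $yRy\subseteq\{0,y\}$. Hence $1,x,y,xy,yx$ span a finite subring containing $ss'$. This is impossible, since $ss'$ has infinite order.

By the Adian--Rabin theorem (\cite{R58}), no algorithm decides whether a finite presentation defines the trivial group. Therefore none decides whether it defines a fully realizable group.
\end{example}

\section{Preliminaries}

We will use the following results of \cite[Propositions 3.1--3.4]{CL23}.

\begin{proposition}\label{basics}
\leavevmode
\begin{enumerate}
\item A fully realizable group is fully realized by a ring of characteristic $2$ that is generated by its units.
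\item\label{b-rel} Let $R$ have characteristic $2$. If every endomorphism of $R^\times$ preserves every relation in $R$, then the subring generated by $R^\times$ fully realizes $R^\times$.
\item\label{b-ret} Retracts of fully realizable groups are fully realizable.
\item\label{b-prod} If $G$ and $H$ are fully realizable and all homomorphisms $G\to H$ and $H\to G$ are trivial, then $G\times H$ is fully realizable.
\end{enumerate}
\end{proposition}

If $J$ is an $\F_2$-algebra, not necessarily with identity, then $\F_2\oplus J$ denotes the ring obtained by adjoining an identity. When $J$ is nilpotent, its unit group is $1+J$.

\begin{proposition}\label{easy}
Let $J$ be a nilpotent $\F_2$-algebra and let $P=1+J$. Suppose that $1+J^2$ is generated by squares and commutators of elements of $P$. An endomorphism $\phi$ of $P$ is realizable in $\F_2\oplus J$ in each of the following cases:
\begin{enumerate}
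\item\label{e-a} $\phi(P)\subseteq 1+L$ for a subspace $L\subseteq J$ with $L^2=0$;
\item\label{e-b} $\phi(g)+g$ annihilates $J$ on both sides for every $g\in P$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\delta(x)=\phi(1+x)+1$ in the first case and $\delta(x)=\phi(1+x)+1+x$ in the second. In both cases $1+x\mapsto\delta(x)$ is a homomorphism from $P$ to the additive group of $J$. It therefore factors through $P/(1+J^2)\cong J/J^2$, so $\delta$ is additive and vanishes on $J^2$. Thus $\delta$ in the first case, and $x\mapsto x+\delta(x)$ in the second, is an algebra endomorphism of $J$. Its unital extension induces $\phi$.
\end{proof}

\section{Abelian groups}

This section proves Theorem \ref{main} (\ref{m-ab}). The torsion subgroup is controlled by a single endomorphism, namely inversion.

\begin{proposition}\label{bounded}
Let $R$ be a commutative ring of characteristic $2$ with a ring endomorphism $\sigma$ such that $\sigma(g)=g^{-1}$ for all $g\in R^\times$. Then every unit of finite order satisfies $g^{12}=1$.
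\end{proposition}

\begin{proof}
If $x$ is nilpotent, then $\sigma(x)=1+(1+x)^{-1}=x(1+x)^{-1}$. Applying this to $x$ and to $x^3$ gives
\[
x^3(1+x)^{-3}=x^3(1+x^3)^{-1}.
\]
Clearing denominators gives $x^4(1+x)=0$, so $x^4=0$. If $g$ has $2$-power order, then $1+g$ is nilpotent, and hence $g^4=1$.

Now let $g$ have odd order. The subring generated by $g$ is a product of finite fields. Let $K$ be one of them, with identity $e$, and suppose that $a\in K\setminus\{0,e\}$. The elements $a+(1+e)$ and $(a+e)+(1+e)$ are units of $R$ with sum $e$. Taking inverses in $K$, we obtain
\[
\sigma(e)=a^{-1}+(a+e)^{-1}=(a^2+a)^{-1}.
\]
This is a nonzero idempotent of $K$, so it equals $e$. Thus $a^2+a=e$, and so $a^3=e$. It follows that $g^3=1$.
\end{proof}

For $n=4$ the next statement is \cite[Proposition 5.4]{CL23}. For $n=3$ it removes the hypothesis on $A$ from \cite[Proposition 6.2]{CL23}.

\begin{proposition}\label{obstruction}
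Let $n=3$ or $4$. If $A$ is any group that maps onto $\C_n$, then $A\times\C_n$ is not fully realizable.
\end{proposition}

\begin{proof}
Write $\C_n=\langle y\rangle$, and choose a homomorphism $h\colon A\to\C_n$ and an element $a\in A$ with $h(a)=y$. Suppose that $R$ has characteristic $2$, is generated by its units, and fully realizes $A\times\C_n$. Then $y$ is central in $R$. Put
\[
f=\begin{cases} y+y^2 & \text{if } n=3,\\ 1+y & \text{if } n=4,\end{cases}
\qquad\qquad r=(1+a)f.
\]
The element $1+r$ is a unit. Indeed, for $n=4$ we have $r^4=0$. For $n=3$ the element $f$ is idempotent, and $1+r=(1+f)+af$ has inverse $(1+f)+a^{-1}f$.

A ring endomorphism inducing the projection onto $A$ kills $f$. One inducing the projection onto $\C_n$ kills $1+a$. Both coordinates of the unit $1+r$ are therefore trivial, so $r=0$. Now apply a ring endomorphism inducing $(b,y^i)\mapsto(1,h(b)y^i)$. We obtain $(1+y)f=0$. This says that $y=1$ if $n=3$ and that $y^2=1$ if $n=4$, a contradiction.
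\end{proof}

The following is \cite[Proposition 5.6]{CL23} in the direction we need. We include a short proof.

\begin{proposition}\label{construct}
Let $V$ be a torsion-free abelian group and let $W$ be an elementary abelian $2$-group. Then $V\times W$ is fully realizable. If $V$ is $2$-divisible, then so is $V\times W\times \C_4$.
\end{proposition}

\begin{proof}
Regard $W$ as an $\F_2$-algebra $N_0$ with zero multiplication. Put $N=N_0$ in the first case and $N=N_0\times z\F_2[z]/(z^3)$ in the second. Then $1+N$ is $W$ or $W\times\C_4$, respectively. Let $R=\F_2[V]\oplus N$ be the commutative ring in which $vx=x$ for $v\in V$ and $x\in N$. Since $V$ is orderable, $\F_2[V]^\times=V$, and hence $R^\times=V\times(1+N)$.

An endomorphism $\phi$ of $R^\times$ preserves the torsion subgroup, so we may write $\phi(1+x)=1+\theta(x)$ with $\theta\colon N\to N$. We claim that $\theta$ is an algebra endomorphism. This is clear if $N^2=0$. Otherwise $xy=\chi(x)\chi(y)z^2$, where $\chi(x)$ is the coefficient of $z$ in $x$. Since $\phi$ preserves squares, $\theta(x^2)=\theta(x)^2$. With $\lambda=\chi(\theta(z))$, this gives $\theta(z^2)=\lambda z^2$ and $\chi\circ\theta=\lambda\chi$. Hence $\theta$ is multiplicative. Applying $\phi$ to $(1+x)(1+y)=(1+x+y)(1+xy)$ now shows that $\theta$ is additive.

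Next, $\phi(v)x=x$ for $v\in V$ and $x\in N$. If $N^2=0$, every unit has this property. In the other case $v$ is a fourth power, so $\phi(v)\in V$. It follows that $\theta$ and the linear extension of $\phi|_V$ to $\F_2[V]$ combine to a ring endomorphism of $R$ inducing $\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (\ref{m-ab})]
The group $\C_3$ is fully realized by $\F_2[\C_3]$, whose units are the elements of $\C_3$. The listed groups are therefore fully realizable by Propositions \ref{construct} and \ref{basics} (\ref{b-prod}).

Conversely, let $G$ be a fully realizable abelian group. It is fully realized by a ring of characteristic $2$ generated by its units, and this ring is commutative. By Proposition \ref{bounded}, the torsion subgroup $T$ has exponent dividing $12$. A bounded pure subgroup of an abelian group is a direct summand, and a bounded abelian group is a direct sum of cyclic groups (see \cite{F15}). So $G=V\times T$, where $V$ is torsion-free and $T$ is a direct sum of copies of $\C_2$, $\C_3$ and $\C_4$.

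Let $n=3$ or $4$, and suppose that $\C_n$ occurs in this sum. By Proposition \ref{obstruction}, it occurs only once and $V$ does not map onto $\C_n$. Let $V^n$ be the subgroup of $n$th powers. The group $V/V^n$ is a direct sum of copies of $\C_n$. For $n=4$ this holds because $v^2=w^4$ implies $v=w^2$, which rules out summands of order $2$. Hence $V=V^n$, as required.
\end{proof}

\section{Finite groups}

We now deduce Theorem \ref{main} (\ref{m-fin}) from Example \ref{matrix}. All of the orders $2^n$ and $3\cdot 2^n$ occur by item (\ref{m-ab}), so it remains to prove the following.

\begin{theorem}
A finite fully realizable group has the form $P$ or $P\rtimes\C_3$, where $P$ is a $2$-group.
\end{theorem}

\begin{proof}
Let $R$ have characteristic $2$, be generated by its units, and fully realize the finite group $G$. Then $R$ is finite. Let $J$ be its Jacobson radical. Since $\F_2$ is perfect, Wedderburn's principal theorem gives a subring $S$, containing $1$, with $R=S\oplus J$. Thus
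\[
G=(1+J)\rtimes S^\times,
\]
where $1+J$ is a $2$-group and $S$ is a product of matrix rings over finite fields.

Write $S=\Mat_n(K)\times S'$ for one of these factors. Let $\iota\colon\GL_n(K)\to G$ be the map $g\mapsto(g,1)$, and let $\rho\colon G\to\GL_n(K)$ be the projection. The map $\iota$ carries an even relation in $\Mat_n(K)$ to a relation in $R$. For every endomorphism $\psi$ of $\GL_n(K)$, the endomorphism $\iota\psi\rho$ of $G$ preserves that relation. So $\psi$ preserves all even relations in $\Mat_n(K)$, and Example \ref{matrix} gives $n=1$.

Therefore $S^\times$ is abelian of odd order. It is a retract of $G$, so it is fully realizable by Proposition \ref{basics} (\ref{b-ret}). By Theorem \ref{main} (\ref{m-ab}), it is $\C_1$ or $\C_3$.
\end{proof}

\section{Finite \texorpdfstring{$2$}{2}-groups}

We prove Theorem \ref{main} (\ref{m-two}) by two constructions. The first is explicit and the second is random.

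Let $K=\F_{2^n}$. In the skew polynomial ring $K[t]$ with $ta=a^2t$ for $a\in K$, form the nilpotent algebra
\[
J=tK[t]/(t^{c+1})=Kt\oplus\cdots\oplus Kt^c,
\]
and put $P(n,c)=1+J$. These groups are not new. For $c=2$ and $n$ odd they are among Higman's Suzuki $2$-groups (\cite{H63}), and the generalization to larger $c$ appears in \cite{Ha96}.

\begin{proposition}\label{suzuki}
If $c\geq 2$ and $n\geq c+3$, then $P(n,c)$ has nilpotency class $c$ and is fully realized by $\F_2\oplus J$.
\end{proposition}

\begin{proof}
Put $P=P(n,c)$ and $P_k=1+J^k$. For $k\leq c$, the coefficient of $t^k$ identifies $P_k/P_{k+1}$ with $K$. For $v\in K$ and $i\in\Z/n$, write $v_i=v^{2^i}$. Every additive map $K\to K$ is uniquely a $K$-linear combination of the functions $v\mapsto v_i$. The monomials $v_iv_j$, indexed by unordered pairs with $i=j$ allowed, are distinct characters of $K^\times$. They are therefore linearly independent. Call $v_iv_j$ {\em adjacent} if $j=i\pm1$. Note that
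\begin{equation}
\text{if $\beta$ is additive, then $\beta(v_0v_1)$ involves only adjacent monomials.}\tag{$\dag$}
\end{equation}

{\em Step 1: the groups $P_k$ form the lower central series.} For $g=1+x$ and $h=1+y$ we have
\begin{equation}
[g,h]=1+g^{-1}h^{-1}(xy+yx).\tag{$\ddag$}
\end{equation}
Thus $[P_i,P_j]\subseteq P_{i+j}$. For $1\leq k<c$, the commutator of $1+at$ and $1+bt^k$ has $t^{k+1}$-coefficient $ab_1+ba_k$. We must show that these coefficients span $K$ over $\F_2$. If $\Tr(\lambda(ab_1+ba_k))=0$ for all $a$ and $b$, then $\lambda_{-1}a_{-1}+\lambda a_k=0$ for all $a$. Since $k\not\equiv-1 \pmod n$, this forces $\lambda=0$, as needed. In particular, $P$ has class $c$ and Proposition \ref{easy} applies.

{\em Step 2: reduction to endomorphisms that induce the identity on $P/P_2$.} Let $\phi$ be a nontrivial endomorphism, and take $k$ maximal with $\phi(P)\subseteq P_k$. If $2k>c$, then $\phi$ is realizable by Proposition \ref{easy} (\ref{e-a}). Suppose that $2k\leq c$. By Step 1, $\phi(P_j)\subseteq P_{jk}$, so $\phi$ induces additive maps
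\[
\alpha\colon P/P_2\to P_k/P_{k+1},\qquad \beta\colon P_2/P_3\to P_{2k}/P_{2k+1},
\]
with $\alpha\neq0$. Since $\phi$ preserves squares,
\[
\alpha(v)\,\alpha(v)^{2^k}=\beta(v_0v_1).
\]
Write $\alpha(v)=\sum_{i\in I}a^{(i)}v_i$ with all $a^{(i)}\neq0$. By ($\dag$), no monomial $v_i^2$ occurs on the left, so $I$ and $I+k$ are disjoint. There is then no cancellation on the left, and $v_iv_j$ is adjacent for all $i\in I$ and $j\in I+k$. Taking $j=i+k$ gives $k=1$. If $I$ had distinct elements $i$ and $i'$, we would have $i'+1=i-1$ and $i+1=i'-1$ in $\Z/n$. This is impossible because $n\geq5$.

So $\alpha(v)=av_i$ for some $a\neq0$ and some $i$. The automorphism of $K[t]$ given by $v\mapsto v_i$ and $t\mapsto at$ induces an automorphism of $\F_2\oplus J$ with the same effect on $P/P_2$. Composing $\phi$ with its inverse, we may assume that $\phi$ induces the identity on $P/P_2$.

{\em Step 3: successive approximation.} Put $D(g)=\phi(g)+g$, and suppose that $D(P)\subseteq J^k$, where $2\leq k\leq c$. If $k=c$, then $\phi$ is realizable by Proposition \ref{easy} (\ref{e-b}). It now suffices to show that, when $k<c$, we can increase $k$ by composing $\phi$ with an inner automorphism.

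We have $D(gh)=D(g)\phi(h)+gD(h)$. So $D$ is a homomorphism from $P$ to $J^k/J^{k+1}$, and $D(P_2)\subseteq J^{k+1}$. In the same way, $D$ is a homomorphism from $P_2$ to $J^{k+1}/J^{k+2}$. By ($\ddag$), this second homomorphism kills $[g,h]$ for $g\in P$ and $h\in P_2$, and hence it kills $P_3$. Thus there are additive maps $\delta,\gamma\colon K\to K$ with
\[
\begin{aligned}
D(1+vt+\cdots)&\equiv\delta(v)t^k &&\pmod{J^{k+1}},\\
D(1+wt^2+\cdots)&\equiv\gamma(w)t^{k+1} &&\pmod{J^{k+2}}.
\end{aligned}
\]
For $g=1+x$ we have $D(g^2)=xD(g)+D(g)x+D(g)^2$, and the last term lies in $J^{k+2}$. Writing $\delta(v)=\sum_i b^{(i)}v_i$, we obtain
\[
\sum_i (b^{(i)})^2\,v_0v_{i+1}+\sum_i b^{(i)}\,v_iv_k=\gamma(v_0v_1).
\]
The only monomial common to the two sums is $v_0v_k$. Suppose that $b^{(i)}\neq0$. By ($\dag$), the first sum gives $i\in\{k-1,0,-2\}$ and the second gives $i\in\{0,k-1,k+1\}$. Since $k+3<n$, we conclude that $i\in\{0,k-1\}$. The monomial $v_0v_k$ is not adjacent, so $b^{(0)}=b^2$, where $b=b^{(k-1)}$. Hence $\delta(v)=b^2v+bv_{k-1}$.

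For $u=1+bt^{k-1}$ and $g=1+vt+\cdots$, we also have
\[
ugu^{-1}+g\equiv(b^2v+bv_{k-1})t^k\pmod{J^{k+1}}.
\]
Therefore $u^{-1}\phi(g)u\equiv g\pmod{J^{k+1}}$ for all $g\in P$, as required.
\end{proof}

\begin{proposition}
Every finite $2$-group $Q$ is a section of one of the groups in Proposition \ref{suzuki}.
\end{proposition}

\begin{proof}
The augmentation ideal $\Delta$ of $\F_2[Q]$ is nilpotent. Choose $m\geq2$ and $\ell\geq1$ with $\Delta^{m+1}=0$ and $2^\ell\geq\dim\Delta$. Put $c=\ell m$ and take $n\geq 2^c+3$. Let $\xi$ generate the field $K$ over $\F_2$, and put $x_0=t$ and $x_1=\xi t$. Then
\[
x_{\epsilon_0}x_{\epsilon_1}\cdots x_{\epsilon_{k-1}}=\xi^{\sum_i\epsilon_i2^i}\,t^k,
\]
so the words in $x_0,x_1$ of lengths $1,\dots,c$ are linearly independent over $\F_2$. The $2^\ell$ words of length $\ell$ therefore generate a subalgebra $N\subseteq J$ that is free on them subject only to $N^{m+1}=0$. Thus $N$ maps onto $\Delta$, and $1+N$ maps onto the group $1+\Delta$, which contains $Q$.
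\end{proof}

The second construction follows Higman's method of counting groups of class $2$ (\cite{H60}). The rigidity of typical groups of this kind is a familiar phenomenon (see \cite{HM07}, and \cite{C14} for explicit groups with few endomorphisms). Here we must also control the endomorphisms with abelian image, and this is the source of the constant $9/125$.

Let $X=\F_2^d$ and $Z=\F_2^m$, and let $q=(q_1,\dots,q_m)\colon X\to Z$ be an $m$-tuple of quadratic forms. Choose a bilinear map $B\colon X\times X\to Z$ with $B(v,v)=q(v)$. Let $J_q=X\oplus Z$, with multiplication $(v,z)(v',z')=(0,B(v,v'))$. The group $P_q=1+J_q$ has order $2^{d+m}$. We call $q$ {\bf good} if:
\begin{enumerate}
\item[(a)] no nontrivial linear combination of the $q_i$ vanishes on a subspace of codimension at most $d/10$;
\item[(b)] $q$ does not vanish on any $2$-dimensional subspace;
\item[(c)] if $\alpha\in\End(X)$ and $\beta\in\End(Z)$ satisfy $q\alpha=\beta q$, then $\beta=0$ or $(\alpha,\beta)=(1,1)$.
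\end{enumerate}

\begin{proposition}\label{good}
If $q$ is good, then $\F_2\oplus J_q$ fully realizes $P_q$.
\end{proposition}

\begin{proof}
The square of $1+(v,z)$ is $1+q(v)$, and the values of $q$ span $Z$ by (a). So $1+Z=1+J_q^2$ is the subgroup generated by the squares. An endomorphism $\phi$ therefore induces linear maps $\alpha$ on $X$ and $\beta$ on $Z$ with $q\alpha=\beta q$. If $\alpha=1$, then Proposition \ref{easy} (\ref{e-b}) applies. Otherwise $\beta=0$ by (c), so $q$ vanishes on $\alpha(X)$. By (b), $\dim\alpha(X)\leq1$, and hence $L=\alpha(X)\oplus Z$ has zero multiplication. Now Proposition \ref{easy} (\ref{e-a}) applies.
\end{proof}

\begin{proposition}\label{random}
Let $d=\lfloor 3n/5\rfloor$ and $m=n-d$. For large $n$, at least half of all $m$-tuples $q$ are good.
\end{proposition}

\begin{proof}
Choose $q$ uniformly at random, and note that $3m\geq2d$. There are at most $2^{d^2/10}$ subspaces of codimension at most $d/10$. So (a) fails with probability at most $2^{m+d^2/10-(9d/10)^2/2}=o(1)$. There are at most $2^{2d}/6$ planes, and $q$ vanishes on a given plane with probability $2^{-3m}$. So (b) fails with probability at most $1/6$.

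It remains to show that (a) holds and (c) fails with probability $o(1)$. Suppose that (a) holds and that $(\alpha,\beta)$ violates (c). Since $\beta q$ vanishes on $\ker\alpha$ and $\beta\neq0$, we have $\rank\alpha>d/10$. There are two cases.

First suppose that $\rank(\alpha-1)\leq d/10$. Since $(\beta-1)q$ vanishes on $\ker(\alpha-1)$, we get $\beta=1$. Hence $\alpha\neq1$ and $q_i\alpha=q_i$ for all $i$. Fix such an $\alpha$ and a linear form $\ell$ with $\ell\alpha\neq\ell$. The linear forms $f$ with $f\alpha=f$ make up a space of dimension at least $9d/10$. For these forms,
\[
(f\cdot\ell)\alpha-f\cdot\ell=f\cdot(\ell\alpha-\ell).
\]
So the operator $Q\mapsto Q\alpha-Q$ on quadratic forms has rank at least $9d/10$. There are at most $2^{d^2/5}$ choices of $\alpha$, so this case has probability at most $2^{d^2/5-9dm/10}=o(1)$.

Now suppose that $\rank(\alpha-1)>d/10$. Let $T$ be the transpose of $\alpha$, acting on $X^*$. Choose $Y\subseteq X^*$ maximal subject to $\dim(Y+TY)=2\dim Y$, and put $E=Y+TY$. By maximality, $Tf\in E+\langle f\rangle$ for every $f\notin E$. Thus, on a complement of $E$, the map $T$ agrees modulo $E$ with a scalar $\lambda\in\F_2$. The image of $T-\lambda$ then lies in $Y+TY+T^2Y$, and so $\dim Y>d/30$.

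Since $T$ is injective on $Y$ and $Y\cap TY=0$, the linear map $q\mapsto q\alpha-\beta q$ is injective on $m$-tuples of quadratic polynomials in a basis of $Y$. Its rank is therefore at least $md^2/1800$. Summing over all pairs $(\alpha,\beta)$, this case has probability at most $2^{d^2+m^2-md^2/1800}=o(1)$.
\end{proof}

Let $q$ and $q'$ be good. As in the proof of Proposition \ref{good}, an isomorphism $P_q\to P_{q'}$ gives invertible maps $\alpha$ and $\beta$ with $q'\alpha=\beta q$. Propositions \ref{good} and \ref{random} therefore yield at least
\[
2^{\,md(d+1)/2-d^2-m^2-1}=2^{\frac{9}{125}n^3-O(n^2)}
\]
pairwise nonisomorphic fully realizable groups of order $2^n$. This finishes the proof of Theorem \ref{main} (\ref{m-two}).

\section{Infinite simple groups}

Finally, we prove Theorem \ref{main} (\ref{m-inf}). Every group is known to embed in a simple group whose nontrivial endomorphisms are all inner (\cite{FF26}), but that construction does not supply a ring. We use finitary linear groups instead. Recovering a ring map from the images of elementary matrices is a classical method (see \cite{Z85}). The obstacle is the inverse transpose of Example \ref{matrix}. We eliminate it by using the fact that an infinite-dimensional vector space is smaller than its dual.

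Let $A$ be a nonzero $\F_2$-algebra with identity such that $K_1(A)=0$. This means that every matrix in $\GL_n(A)$ lies in the group $\El_{n'}(A)$ generated by elementary matrices, for some $n'\geq n$. Let $X$ be an $\F_2$-vector space of infinite dimension $\kappa\geq|A|$. Identify $X\otimes X^*$ with the algebra of finite rank operators on $X$, and put
\[
M=X\otimes X^*\otimes A,\qquad R=\F_2\oplus M,\qquad G=R^\times.
\]
For $v\in X$, $\xi\in X^*$ and $a\in A$ with $\xi(v)=0$, write $\tau(v,\xi,a)=1+v\otimes\xi\otimes a\in G$.

A {\bf frame} consists of vectors $v_1,\dots,v_n$ and linear forms $\xi_1,\dots,\xi_n$ with $\xi_i(v_j)=\delta_{ij}$. It determines a copy of $\Mat_n(A)$ in $M$, with $ae_{ij}=v_i\otimes\xi_j\otimes a$. It also determines a copy of $\GL_n(A)$ in $G$, with elementary matrices $t_{ij}(a)=\tau(v_i,\xi_j,a)$ for $i\neq j$. Every frame can be enlarged. Any two finite-dimensional subspaces of $X$ and $X^*$ lie in finite-dimensional subspaces that are dual to each other. Since $K_1(A)=0$, it follows that
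\begin{equation}
\text{every finite subset of $G$ lies in $\El_n(A)$ for some frame.}\tag{$\star$}
\end{equation}

\begin{proposition}\label{orth}
Let $\phi$ be an endomorphism of $G$. Fix a frame, and put $x_{ij}(a)=1+\phi(t_{ij}(a))\in M$ for $i\neq j$. Then $x_{kl}(b)\,x_{ij}(a)=0$ whenever $l\neq i$.
\end{proposition}

\begin{proof}
Put $y=x_{ij}(a)$, and consider the subgroup $L=\{g\in G:\phi(g)y=y\}$. It is normalized by the centralizer of $t_{ij}(a)$. The element $y$ lies in a left ideal $X\otimes\Xi\otimes A$ with $\Xi\subseteq X^*$ finite-dimensional, and this left ideal has at most $\kappa$ elements. So $L$ has index at most $\kappa$ in $G$.

Let $U=\{\xi\in X^*:\xi(v_i)=\xi(v_k)=0\}$, a space with $2^\kappa$ elements. The map $\xi\mapsto\tau(v_k,\xi,b)$ is a homomorphism $U\to G$. The preimage $U_0$ of $L$ has index at most $\kappa$ in $U$, so it is infinite.

We claim that $U_0=U$. Given $\eta\in U$, choose $\xi\in U_0$ outside the span of $\eta$ and $\xi_j$. Then choose $w\in X$ with $\xi(w)=1$ and $\eta(w)=\xi_j(w)=0$. The element $s=\tau(w,\eta,1)$ commutes with $t_{ij}(a)$, and
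\[
s\,\tau(v_k,\xi,b)\,s^{-1}=\tau(v_k,\xi+\eta,b).
\]
Hence $\xi+\eta\in U_0$, and so $\eta\in U_0$. This proves the claim. Since $l\neq i,k$, we have $\xi_l\in U$. Therefore $t_{kl}(b)\in L$, which is the assertion.
\end{proof}

\begin{theorem}\label{finitary}
The group $G$ is fully realizable and contains a copy of $A^\times$. If $A$ is a simple ring, then $G$ is a simple group.
\end{theorem}

\begin{proof}
A frame of size $1$ embeds $A^\times$ in $G$. Let $\phi$ be an endomorphism of $G$, and consider a relation in $R$. By ($\star$), its terms lie in $\El_n(A)$ for some frame. Enlarge the frame by two further indices $p$ and $p'$. For distinct $i,j,k$, apply $\phi$ to the identities
\[
t_{ij}(a)t_{ij}(b)=t_{ij}(a+b),\qquad t_{ij}(a)t_{jk}(b)=t_{jk}(b)t_{ij}(a)t_{ik}(ab).
\]
Expanding and using Proposition \ref{orth}, we obtain
\[
x_{ij}(a)+x_{ij}(b)=x_{ij}(a+b),\qquad x_{ij}(a)x_{jk}(b)=x_{ik}(ab).
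\]

Define an additive map $\theta\colon\Mat_n(A)\to M$ by $\theta(ae_{ij})=x_{ip}(a)x_{pj}(1)$ for $1\leq i,j\leq n$. By Proposition \ref{orth}, $\theta(ae_{ij})\theta(be_{kl})=0$ if $j\neq k$. Moreover,
\[
x_{ip}(a)x_{pj}(1)x_{jp}(b)=x_{ip}(a)x_{pj}(1)x_{jp'}(b)x_{p'p}(1)=x_{ip}(ab),
\]
so $\theta(ae_{ij})\theta(be_{jl})=\theta(abe_{il})$. Thus $\theta$ extends to a ring homomorphism $\F_2\oplus\Mat_n(A)\to R$. Since $\theta(ae_{ij})=x_{ij}(a)$ for $i\neq j$, this homomorphism agrees with $\phi$ on $\El_n(A)$. Hence $\phi$ preserves the given relation, and $G$ is fully realizable by Proposition \ref{basics} (\ref{b-rel}).

Now suppose that $A$ is simple. We use the standard argument for stable linear groups (\cite{B64}). Given $g,g'\in G$ with $g\neq1$, choose a frame with $g,g'\in\El_n(A)$, and enlarge it by two indices. Let $c\neq 0$ be an entry of $g+1$, say in position $(i,j)$. Then
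\[
g\,t_{j,n+1}(b)\,g^{-1}\,t_{j,n+1}(b)=1+(g+1)\,be_{j,n+1}.
\]
The commutator of this element with $t_{n+2,i}(a)$ is $t_{n+2,n+1}(acb)$. Since $c$ generates the unit ideal, the normal closure of $g$ contains $t_{n+2,n+1}(a)$ for all $a\in A$. Conjugating by permutation matrices shows that it contains $\El_{n+2}(A)$, and hence $g'$.
\end{proof}

\begin{example}[A locally finite simple group]
Take $A=\F_2$. Then $G$ is the group of all automorphisms $g$ of $X$ for which $g-1$ has finite rank. It is simple, locally finite and fully realizable. So finiteness cannot be weakened to local finiteness in Theorem \ref{main} (\ref{m-fin}).
\end{example}

Theorem \ref{main} (\ref{m-inf}) follows from Theorem \ref{finitary} and the next proposition, whose proof is a form of the Eilenberg swindle.

\begin{proposition}
Every group $\Gamma$ embeds in the unit group of a simple $\F_2$-algebra $A$ with $K_1(A)=0$.
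\end{proposition}

\begin{proof}
Choose an uncountable cardinal $\lambda\geq|\Gamma|$, and let $Y$ be the direct sum of $\lambda$ copies of the module $\F_2[\Gamma]$. Let $A$ be the quotient of $\End_{\F_2}(Y)$ by the ideal of operators of rank less than $\lambda$. An operator of rank $\lambda$ generates the unit ideal, so $A$ is simple. If $1\neq\gamma\in\Gamma$, then $\gamma-1$ has rank $\lambda$, so $\Gamma$ embeds in $A^\times$.

An element of $\GL_n(A)$ is represented by an operator $u$ on $Y^n$ whose kernel and cokernel have dimension at most $\mu$, for some infinite $\mu<\lambda$. Write $Y^n=\ker u\oplus Y_1\oplus Y_2$ with $\dim Y_1=\mu$. Both $Y_2$ and $u(Y_2)$ have codimension $\mu$, so $u|_{Y_2}$ extends to an automorphism of $Y^n$. This automorphism represents the same element of $\GL_n(A)$, so we may assume that $u$ is invertible.

Identify the second summand of $Y^n\oplus Y^n$ with a countably infinite direct sum of copies of $Y^n$. Then
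\[
u\oplus1=(u,1,1,1,1,\dots)=(u,1,u,1,u,\dots)\,(1,1,u,1,u,\dots)^{-1}.
\]
The two sequences on the right are conjugate by a permutation of the summands. So $u\oplus1$ represents a commutator in $\GL_{2n}(A)$. By Whitehead's lemma (see \cite{B64}), every such commutator lies in $\El_{n'}(A)$ for large $n'$. Hence $K_1(A)=0$.
\end{proof}

\end{document}
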